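\documentclass[twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Convergent determination of the normal-phase boundary of\\ homogeneous and trapped hard-core bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary of the normal phase of hard-core bosons ($XY$ model) in two and three dimensions can be recovered from finite systems, homogeneous or trapped, without assuming a scaling form or a universality class. In a trap of size $L$, the inverse susceptibility obeys the local density approximation with an error $O(\sqrt{\ln L/L})$, uniformly through the critical region. The curvature of the momentum distribution at $k=0$ stays bounded while the whole trap is normal and grows as a power of $L$ otherwise. This gives a time-of-flight estimate of the transition temperature that provably converges. We also show that the largest slope of the zero-momentum occupation, proposed earlier for this purpose, drifts to zero temperature in two dimensions.
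\end{abstract}
\maketitle

\section{Introduction}

Hard-core lattice bosons are one of the simplest models of a strongly correlated superfluid. They describe easy-plane spin-$1/2$ magnets in a field \cite{mm} and atoms in optical lattices at strong repulsion \cite{bdz}. In the latter setting, the temperature at which the normal fluid gives way to the superfluid is a benchmark for the comparison of experiment with theory \cite{trotzky}.

That comparison is indirect. The atoms sit in a trap, whereas the phase diagram belongs to the infinite homogeneous system. The usual link is the local density approximation (LDA), which treats each part of the cloud as a homogeneous gas. It is least trustworthy near the phase boundary, where the correlation length diverges.

Several ways around this difficulty have been proposed. Zhou \textit{et al.} \cite{zhou} used the local compressibility. Pollet, Prokof'ev, and Svistunov \cite{pps} argued that the shape of the momentum distribution $n_k$ near $k=0$ is critical in a three-dimensional trap, even though its height $n_0$ is not. Carrasquilla and Rigol \cite{cr} computed the phase diagram by quantum Monte Carlo and proposed locating $T_c$, with or without a trap, at the extremum of $dn_0/dT$ or $dn_0/d\beta$. Trap-size scaling \cite{cv,ctv,cnpv,cn} has since made such analyses very precise. All of these methods assume the LDA or a scaling hypothesis, and to our knowledge none has been proved to converge.

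Rigorous results depend on the dimension $d$. At half filling there is long-range order at low temperature for $d=3$ \cite{dls} and in the ground state for $d=2$ \cite{kls}. For $d=2$, correlations decay at least algebraically at every $T>0$ \cite{ms,kt}. The work closest to ours is that of Heeney, Lis, Ryan, and Ueltschi \cite{hlru}, who wrote the model as a limit of dimer models and proved a Simon--Lieb inequality \cite{simon,lieb}. They deduced that homogeneous correlations decay either exponentially or no faster than $r^{-(d-1)}$, and that the exponential regime is open and has a unique infinite-volume limit. Their inequality for the $XY$ model compares a system with a piece of itself.

Here we prove an inequality between two systems with \emph{different} potentials and temperatures. It lets us compare a trapped cloud directly with the homogeneous gas, at any filling and arbitrarily close to the transition. We obtain an LDA with a uniform error bound and convergent estimates of the critical temperature. We also identify limits in which the derivative method of Ref.~\onlinecite{cr} fails.

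Section~\ref{model} defines the model and states the results. Homogeneous systems are treated in Sec.~\ref{homog} and trapped ones in Sec.~\ref{trapped}. Section~\ref{concl} summarizes, and the Appendix proves the comparison inequality.

\section{Model and phase diagram}\label{model}

Take a periodic lattice with $L^d$ sites, $d=2,3$, $L\ge3$, and coordinates in $(-L/2,L/2]$. The Hamiltonian is
\begin{equation}
H=-t\sum_{\langle i,j\rangle}(a_i^\dagger a_j+\text{H.c.})-\sum_i\mu_i\,a_i^\dagger a_i ,
\end{equation}
with $t>0$, at most one boson per site, and
\begin{equation}
\mu_i=\mu-v x_i^2,\qquad x_i=i/L .
\end{equation}
We let $L\to\infty$ at fixed $v\ge0$, so the trap strength $V_0=v/L^2$ decreases as the system grows. The case $v=0$ is homogeneous. Distances $|i-j|$ are taken in the maximum norm on the torus, so that $|\mu_i-\mu_j|\le dv|i-j|/L$.

Averages are grand canonical at $\beta=1/T$. With $\rho_{ij}=\langle a_i^\dagger a_j\rangle$, the momentum distribution and its curvature at the origin are
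\begin{align}
n_k&=L^{-d}\sum_{i,j}e^{ik\cdot(i-j)}\rho_{ij},\\
\mathcal C&=\Big(\frac{L}{2\pi}\Big)^2\sum_{\alpha=1}^d\big(n_0-n_{2\pi e_\alpha/L}\big).
\end{align}
We also need the Green function, for $0<s<1$,
\begin{equation}
G_{ij}(s)=\frac{\Tr\big[e^{-(1-s)\beta H}a_i\,e^{-s\beta H}a_j^\dagger\big]}{\Tr e^{-\beta H}},
\end{equation}
extended periodically in $s$. It is symmetric in $i$ and $j$, lies between $0$ and $1$, and satisfies $G_{ij}(1^-)=\rho_{ij}$. The local susceptibility is
\begin{equation}
\chi_i=\sum_jD_{ij},\qquad D_{ij}=\int_0^1G_{ij}(s)\,ds .
\end{equation}
For $v=0$ it does not depend on $i$, and we write $\Delta_L(\beta,\mu)=1/\chi_i$. Below, $c$ and $C$ are positive constants independent of $L$.

\subsection{Results}

\begin{theorem}\label{t1}
Let $v=0$. The limit $\Delta=\lim_{L\to\infty}\Delta_L$ exists, and for all $L$ and all parameters
\begin{gather}
|\Delta_L-\Delta|\le\frac{4d\beta t}{L-2},\label{rate}\\
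|\Delta(\beta,\mu)-\Delta(\beta',\mu')|\le2dt|\beta-\beta'|+|\beta\mu-\beta'\mu'| .\label{lip}
\end{gather}
If $\Delta>0$, then $n_0$ is bounded in $L$. If $\Delta=0$, then for every $L$
\begin{equation}
n_0\ge\frac{(L-2)T}{4dt}-\frac12 .\label{cert}
\end{equation}
\end{theorem}

The normal phase is therefore the region $\Delta>0$. We define the critical temperature by the divergence of $n_0$,
\begin{equation}
T_c(\mu)=\sup\{T:\Delta(1/T,\mu)=0\},
\end{equation}
with $\sup\emptyset=0$. The function $\Delta$ encodes the whole phase diagram, and our main result is that it survives in the trap.

\begin{theorem}\label{t2}
For every $v\ge0$,
\begin{equation}
\max_i\Big|\frac1{\chi_i}-\Delta(\beta,\mu_i)\Big|\le C\sqrt{\frac{\ln L}{L}} .\label{lda}
\end{equation}
The constant is uniform for $\beta$ and $\mu$ in bounded sets, including critical and superfluid values.
\end{theorem}

For time-of-flight observables we take $v>0$ and $\mu-v/4<-2dt$, which says that the cloud fits in the box. Let $\mu_c(T)$ be the lowest chemical potential at which $\Delta$ vanishes, with $\mu_c=\infty$ if there is none. The whole trap is normal if and only if $\mu<\mu_c(T)$. The highest temperature at which this fails is
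\begin{equation}
T_{\rm on}(\mu)=\sup_{\mu'\le\mu}T_c(\mu').
\end{equation}
For the lobe found in Ref.~\onlinecite{cr}, $T_{\rm on}(\mu)=T_c(\mu)$ when $\mu\le0$.

\begin{theorem}\label{t3}
(a) If $\mu<\mu_c(T)$, then uniformly in $k$
\begin{equation}
n_k=\int_{[-\frac12,\frac12]^d} n_k^{\rm hom}(\mu-vx^2)\,d^dx+O(1/L),\label{nk}
\end{equation}
where $n^{\rm hom}_k$ refers to the infinite homogeneous gas. Both $n_0$ and $\mathcal C$ are bounded in $L$. For each $\epsilon>0$ the bound is uniform on $T\ge T_{\rm on}+\epsilon$.

(b) If $\mu\ge\mu_c(T)$, then for large $L$
\begin{equation}
\mathcal C\ge cL^{\zeta},\qquad \zeta=\tfrac12\ \ (d=2),\quad\zeta=\tfrac19\ \ (d=3).\label{curv}
\end{equation}
If in addition $d=2$ or $\mu>\mu_c(T)$, then $n_0\ge c\ln L$. If $\Delta$ vanishes on an interval of chemical potentials below $\mu$, then $n_0\ge c\sqrt L$.

(c) For $d=3$,
\begin{equation}
\limsup_{L\to\infty}\frac{n_0}{L^3}\le\Big(\frac{4\pi}3\Big)^2\Big[\frac{(\mu-\mu_c(T))_+}{v}\Big]^3 .\label{cube}
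\end{equation}

(d) If $g_L\to\infty$ and $g_L/L^\zeta\to0$, then
\begin{equation}
\hat T_L=\sup\{T:\mathcal C\ge g_L\}\longrightarrow T_{\rm on}(\mu),
\end{equation}
and $\hat T_L\ge T_{\rm on}(\mu)$ for all large $L$.
\end{theorem}

The last result concerns the derivative method. Simulations and experiments evaluate $-dn_0/dT$ as a difference quotient
\begin{equation}
S(T)=\frac{n_0(T)-n_0(T+\delta)}{\delta}.
\end{equation}

\begin{theorem}\label{t4}
Let $d=2$, $v=\mu=0$, and $L$ be even. Let the step $\delta=\delta_L\le t$ satisfy $\ln(t/\delta)=o(\ln L)$. For large $L$, every temperature with $S(T)\ge\frac12\sup_{T'>0}S(T')$ obeys
\begin{equation}
T\le32\,t\,\frac{\ln(Ct/\delta)}{\ln L}\longrightarrow0 .
\end{equation}
\end{theorem}

\subsection{Comparison inequality}

Write $\beta H=\sum_{ij}K_{ij}a_i^\dagger a_j$. Let $K$ and $K'$ be any two real symmetric matrices on the same finite set of sites, with nonpositive off-diagonal entries. Let $f$ be any real function of the sites. We prove in the Appendix that
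\begin{multline}
\big|G_{ij}(s)f_j-f_iG'_{ij}(s)\big|\\
\le\sum_{u,w}|B_{uw}|\int_0^1G_{iu}(s-\sigma)\,G'_{wj}(\sigma)\,d\sigma,\label{main}
\end{multline}
where
\begin{equation}
B_{uw}=f_uK'_{uw}-K_{uw}f_w .
\end{equation}
Integration over $s$ gives, entry by entry,
\begin{equation}
|Df-fD'|\le D\,|B|\,D' .\label{mainD}
\end{equation}
For free bosons $D=K^{-1}$, and $Df-fD'=DBD'$ is the geometric resolvent identity familiar from localization theory \cite{fs}. The hard core thus costs only the absolute values. If $f$ is the indicator of a set and $K$ is $K'$ with the bonds leaving that set removed, Eq.~\eqref{main} reduces to a Simon--Lieb inequality as in Ref.~\onlinecite{hlru}.

We record three preliminary facts, writing $\kappa=2d\beta t$.

\emph{From $D$ to $\rho$.} For a set $A$ of sites, $\sum_{i,j\in A}G_{ij}(s)$ is a sum of exponentials in $s$ with nonnegative coefficients, hence convex. Its value at $s=0^+$ exceeds that at $s=1^-$ by at most $|A|$. Therefore
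\begin{equation}
\sum_{i,j\in A}D_{ij}\le\sum_{i,j\in A}\rho_{ij}+\tfrac12|A| .\label{Drho}
\end{equation}

\emph{From $\rho$ to $D$.} In Eq.~\eqref{main}, let the primed system be ours, let the unprimed one have no hopping, and let $f$ be the indicator of site $i$. The single-site Green function is at most $1$, so for our system
\begin{equation}
G_{ij}(s)\le\delta_{ij}+\beta t\sum_{w\sim i}D_{wj},\label{rhoD}
\end{equation}
where $w\sim i$ denotes nearest neighbors. With $\bar\chi=L^{-d}\sum_i\chi_i$, these two bounds give
\begin{equation}
\bar\chi-\tfrac12\le n_0\le1+\kappa\bar\chi .\label{n0chi}
\end{equation}
The same choice in Eq.~\eqref{mainD}, with $v=0$ and the single-site value $D_{ii}=\tanh(\beta\mu/2)/\beta\mu$, gives $\Delta_L\ge\beta\mu\coth(\beta\mu/2)-\kappa$. Hence $\Delta>0$ if $|\mu|\ge2dt$ or $T>dt$. At $\beta=0$ one has $\Delta=2$.

\emph{Localization.} Consider two nearest-neighbor systems on tori whose sides are at least $2\ell+1$, with $\ell\ge1$ an integer. Identify a cube $Q=\{u:|u-i|\le\ell\}$ of one with a cube of the other. Identify the remaining sites arbitrarily, adding isolated sites to the smaller system if necessary. Choose $f_u=(1-|u-i|/\ell)_+$. Then
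\[
B_{uw}=f_u(K'-K)_{uw}+(f_u-f_w)K_{uw}
\]
vanishes unless $u,w\in Q$, and the row sums of $|B|$ are at most
\begin{equation}
b=\frac\kappa\ell+2dt|\beta-\beta'|+\max_{u\in Q}|\beta\mu_u-\beta'\mu'_u| .\label{b}
\end{equation}
Equation~\eqref{mainD} yields
\begin{equation}
D'_{ij}\le D_{ij}\mathbf 1_{j\in Q}+\sum_{u,w\in Q}D_{iu}|B_{uw}|D'_{wj}.\label{loc}
\end{equation}
Suppose that the primed system is homogeneous, with susceptibility $\chi'$, and put $X_i=\sum_{u\in Q}D_{iu}\le\chi_i$. Summing over $j$ gives $\chi'\le X_i(1+b\chi')$, that is,
\begin{equation}
\frac1{X_i}\le\frac1{\chi'}+b .\label{star}
\end{equation}

\section{Homogeneous systems}\label{homog}

\subsection{Critical value from $n_0$}

To prove Theorem~\ref{t1}, apply Eq.~\eqref{star} to homogeneous tori of sides $L\le L'$ at the same $\beta$ and $\mu$, with $\ell=\lfloor(L-1)/2\rfloor$. Either torus can play the primed role, so
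\begin{equation}
|\Delta_L-\Delta_{L'}|\le\frac\kappa\ell\le\frac{2\kappa}{L-2}.
\end{equation}
The sequence is Cauchy, and Eq.~\eqref{rate} follows. Next apply Eq.~\eqref{star}, again in both directions, with $L=L'$ and two sets of parameters. Letting $L,\ell\to\infty$ gives Eq.~\eqref{lip}. The statements about $n_0$ follow from Eqs.~\eqref{rate} and \eqref{n0chi}. This completes the proof.

Equation~\eqref{lip} shows that the susceptibility diverges at least as $1/(T-T_c)$ at any filling with $T_c>0$. The idea of bounding a critical exponent through a Lipschitz inverse propagator goes back to Glimm and Jaffe \cite{gj}.

Equation~\eqref{cert} is a finite-size certificate: if it is violated at a single $L$, the infinite system is normal. Define
\begin{equation}
T_L=\sup\{T\le dt:\text{Eq.~\eqref{cert} holds}\}.
\end{equation}
Then $T_L\ge T_c$ for every $L$. On $[T_c+\epsilon,dt]$ the continuous function $\Delta$ has a positive minimum. Hence $n_0$ is uniformly bounded there, while the right side of Eq.~\eqref{cert} diverges. It follows that $T_L\to T_c$.

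When $T_c>0$, Eqs.~\eqref{rate} and \eqref{n0chi} also give $\Delta=O(1/L)$ at $T_L$. If one accepts the usual critical forms, this means $T_L-T_c=O(L^{-1/\gamma})$ for $d=3$, with $\gamma$ the susceptibility exponent, and $O(1/\ln^2L)$ for $d=2$. The convergence itself does not use those forms.

\subsection{Critical value from $dn_0/dT$}

We now prove Theorem~\ref{t4}, setting $t=1$. Kennedy, Lieb, and Shastry \cite{kls} proved ground-state long-range order at $\mu=0$. In our notation, there is $c_0>0$ such that $\lim_{T\to0}n_0\ge c_0L^2$ for all large even $L$.

For $T>0$ we use the complex rotation of Refs.~\onlinecite{ms,kt}. Conjugate the operators inside the trace by $\exp(\sum_u\phi_ua_u^\dagger a_u)$, and use the trace-norm bound $\|e^Y\|_1\le\Tr e^{(Y+Y^\dagger)/2}$. This gives
\begin{equation}
\rho_{ij}\le\exp\Big\{\phi_i-\phi_j+\beta\sum_{\langle u,w\rangle}[\cosh(\phi_u-\phi_w)-1]\Big\}.
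\end{equation}
Let $r=|i-j|$, $q=\min(T/16,1)$, and $\phi_u=q\ln[1+\min(|u-i|,r)]$. At most $8(m+1)$ bonds join distance $m$ to distance $m+1$ from $i$. On each of them $\phi$ changes by at most $q/(m+1)$. Since $\cosh y-1\le y^2$ for $|y|\le1$, the bond sum is at most $8q^2[1+\ln(1+r)]$. As $8\beta q^2\le q/2$, we obtain $\rho_{ij}\le2(1+r)^{-q/2}$ and
\begin{equation}
n_0\le CL^{2-\eta(T)},\qquad\eta(T)=\min(T/32,1/2).\label{mw}
\end{equation}

Choose $T_0>0$ so small that $n_0(T_0)\ge c_0L^2/2$, and let $N=\lceil1/\delta\rceil$, so that $1\le N\delta\le2$. By Eq.~\eqref{mw}, $n_0(T_0+N\delta)\le c_0L^2/4$ for large $L$. Hence
\begin{equation}
\delta\sum_{m=0}^{N-1}S(T_0+m\delta)\ge\frac{c_0L^2}4 ,
\end{equation}
and $\sup S\ge c_0L^2/8$. On the other hand, $S(T)\le n_0(T)/\delta\le CL^{2-\eta(T)}/\delta$. A temperature at which $S$ reaches half its supremum therefore satisfies $L^{\eta(T)}\le C/\delta$. For large $L$ this excludes $\eta=1/2$, and Theorem~\ref{t4} follows.

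This does not contradict the data of Ref.~\onlinecite{cr}. The peak observed there near $T_c\approx0.685\,t$ has a height that scales as $L^{7/4}\ln^3L$, and it may persist as a local extremum. It is eventually overtaken by a low-temperature feature of height at least $cL^2$. The proof used homogeneity and half filling only through the ground-state bound. It therefore applies to any two-dimensional trap whose ground state has $n_0\ge c_0L^2$.

\section{Trapped systems}\label{trapped}

\subsection{Local susceptibility}

We prove Theorem~\ref{t2} by using Eq.~\eqref{loc} in both directions.

First let the trap be the unprimed system. Let the primed one be homogeneous at the same temperature and at any chemical potential $\mu'$, and send its size to infinity. Equation~\eqref{star} becomes
\begin{equation}
\frac1{X_i}\le\Delta(\beta,\mu')+\frac\kappa\ell+\beta\max_{|u-i|\le\ell}|\mu_u-\mu'| .\label{low}
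\end{equation}
With $\mu'=\mu_i$ and $\ell=\lfloor\sqrt L\rfloor$, this gives
\begin{equation}
1/\chi_i\le\Delta(\beta,\mu_i)+CL^{-1/2},\label{half}
\end{equation}
which is one half of Eq.~\eqref{lda}.

For the other half, let the trap be the primed system. Center the cube at a site $p$, and let the unprimed system be the homogeneous torus of side $L$ at chemical potential $\mu_p$. For a set $J$ of sites, put $F(p)=\sum_{j\in J}D_{pj}$, where $D$ now refers to the trap. Summing Eq.~\eqref{loc} over $j\in J$ gives
\begin{equation}
F(p)\le\frac{\mathbf 1_{{\rm dist}(p,J)\le\ell}+b\max_{|w-p|\le\ell}F(w)}{\Delta_L(\beta,\mu_p)},\label{rec}
\end{equation}
with $b=\kappa/\ell+\beta dv\ell/L$.

Take $J$ to be the whole lattice, so that $F(p)=\chi_p\le L^d$. Set
\[
\theta=\sqrt{\ln L/L},\quad\ell=\lceil\sqrt{L/\ln L}\,\rceil,\quad m=\lceil(d+1)\log_2L\rceil .
\]
Fix a site $i$ and write $\Delta_i=\Delta(\beta,\mu_i)$. Since $m\ell/L=O(\theta)$, Theorem~\ref{t1} provides a constant $C_1$ such that $b\le C_1\theta$ and
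\begin{equation}
\Delta_L(\beta,\mu_p)\ge\Delta^-:=\Delta_i-C_1\theta\quad\text{for }|p-i|\le m\ell .
\end{equation}
If $\Delta_i\le3C_1\theta$, then $1/\chi_i\ge\Delta_i-3C_1\theta$ holds trivially. Otherwise $b/\Delta^-\le1/2$, and $m$ iterations of Eq.~\eqref{rec} give
\begin{equation}
\chi_i\le\frac1{\Delta^--b}+2^{-m}L^d\le\frac1{\Delta^--b}+\frac1L .
\end{equation}
Thus $1/\chi_i\ge\Delta^--b-(\Delta^--b)^2/L$. By Eq.~\eqref{lip}, $\Delta$ is bounded on bounded parameter sets, so $1/\chi_i\ge\Delta_i-C\theta$. This proves Theorem~\ref{t2}. The proof holds for any bounded potential that changes by $O(1/L)$ between neighboring sites.

Consequently, a single cloud determines the constant-temperature cut of the phase diagram over the chemical potentials it contains. Choose thresholds $\tau_L\to0$ with $\tau_L/\theta\to\infty$. Each zero of $\Delta$ in that range lies within $O(1/L)$ of some $\mu_i$, and then $1/\chi_i\le\tau_L$ for large $L$. Conversely, $1/\chi_i\le\tau_L$ forces $\Delta_i\le2\tau_L$. By continuity, the set $\{\mu_i:1/\chi_i\le\tau_L\}$ converges in Hausdorff distance to the zero set of $\Delta$ in that range.

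\subsection{Momentum distribution function}

Since $2y^2/\pi^2\le1-\cos y\le y^2/2$ for $|y|\le\pi$, and $\rho_{ij}\ge0$, we have
\begin{equation}
\frac2{\pi^2}M_2\le\mathcal C\le\frac d2M_2,\quad M_2=L^{-d}\sum_{i,j}|i-j|^2\rho_{ij}.\label{M2}
\end{equation}
We prove the parts of Theorem~\ref{t3} in turn.

\subsubsection{Normal cloud}

Suppose $\mu<\mu_c(T)$. By compactness, $\Delta\ge\Delta_0>0$ on the range $[\mu-dv/4,\mu]$ of local chemical potentials. One value of $\Delta_0$ serves for all $0\le\beta\le1/(T_{\rm on}+\epsilon)$, which gives the stated uniformity.

Fix $\ell$ with $\kappa/\ell\le\Delta_0/8$. For large $L$ we then have $b\le\Delta_0/4$ and $\Delta_L\ge\Delta_0/2$. Equation~\eqref{rec} with $J=\{j\}$ gives $D_{pj}\le\frac12\max_{|w-p|\le\ell}D_{wj}$ whenever $|p-j|>\ell$. Iterating, $D_{ij}\le2^{1-|i-j|/\ell}$, and by Eq.~\eqref{rhoD}
\begin{equation}
G_{ij}(s)\le Ce^{-c|i-j|}.\label{exp}
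\end{equation}
Hence $n_0$ and $\mathcal C$ are bounded. The same argument gives Eq.~\eqref{exp} for the homogeneous torus at each chemical potential in the range.

To obtain Eq.~\eqref{nk}, use Eq.~\eqref{main} at $s\to1^-$ three times, each time together with Eq.~\eqref{exp}.

First compare the trap with the homogeneous torus at $\mu_i$, taking $f\equiv1$. Here $B$ is diagonal and $|B_{uu}|\le C|u-i|/L$, so
\begin{equation}
\sum_j|\rho_{ij}-\rho^{\rm hom}_{ij}(\mu_i)|\le C/L .
\end{equation}

Next compare homogeneous tori of sides $L<L'$, with $f$ the indicator of $|u-i|<\lfloor(L-1)/2\rfloor$. Now $B$ is supported on the surface of this cube. The rows of $\rho^{\rm hom}$ therefore converge in $\ell^1$ as $L\to\infty$, with an exponentially small error. Their limit defines $n_k^{\rm hom}$.

Finally, $f\equiv1$ shows that these rows are Lipschitz in the chemical potential, in the $\ell^1$ norm. The average over $i$ is then a Riemann sum with error $O(1/L)$. This proves part (a).

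\subsubsection{Cloud that reaches the phase boundary}

Suppose $\mu\ge\mu_c$. Since $\mu_c>-2dt$, the sphere on which $\mu-vx^2=\mu_c$ has radius $r_c<1/2$ and lies inside the box. Equations~\eqref{n0chi} and \eqref{half} give
\begin{equation}
n_0+\frac12\ge L^{-d}\sum_i\frac1{\Delta(\beta,\mu_i)+CL^{-1/2}},\label{n0low}
\end{equation}
and $\Delta(\beta,\mu_i)\le\beta|\mu_i-\mu_c|$ by Eq.~\eqref{lip}.

Let $r_c>0$ and $L^{-1/2}\le y\le r_c/4$. At least $cyL^d$ sites have $x_i$ inside the sphere at a Euclidean distance between $y$ and $2y$ from it. Each contributes at least $c/y$ to the sum. Adding dyadic values of $y$ gives $n_0\ge c\ln L$. If $r_c=0$ and $d=2$, the right side of Eq.~\eqref{n0low} is at least $c\int d^2x/(x^2+L^{-1/2})\ge c\ln L$. If $\Delta$ vanishes on an interval below $\mu$, a fixed fraction of the sites each contribute $c\sqrt L$. This proves the bounds on $n_0$.

For the curvature, let $A$ be a set of sites and $A^+$ its $\ell$-neighborhood. Suppose that $|A|\ge c|A^+|$ and that $X_i\ge Y$ on $A$, with $Y$ large. By Eq.~\eqref{Drho},
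\begin{equation}
\sum_{i,j\in A^+}\rho_{ij}\ge Y|A|-\tfrac12|A^+|\ge cY|A^+| .
\end{equation}
Because $\rho_{ij}\le1$, pairs with $|i-j|\le r$ contribute at most $(2r+1)^d|A^+|$. This is at most half of the last bound when $r$ is a small enough multiple of $Y^{1/d}$. The remaining pairs and Eq.~\eqref{M2} give
\begin{equation}
\mathcal C\ge c\,L^{-d}|A^+|\,Y^{1+2/d}.\label{CY}
\end{equation}
We obtain $Y$ from Eq.~\eqref{low} with $\mu'=\mu_c$.

If $r_c=0$, take $\ell=\lfloor L^{2/3}\rfloor$ and let $A$ be the central cube of radius $\ell$. On $A^+$ we have $|\mu_u-\mu_c|\le CL^{-2/3}$, so $Y=cL^{2/3}$. Equation~\eqref{CY} gives $\mathcal C\ge cL^{2/3}$ for $d=2$ and $\mathcal C\ge cL^{1/9}$ for $d=3$.

If $r_c>0$, take $\ell=\lfloor\sqrt L\rfloor$ and let $A$ consist of the sites within $\ell$ lattice spacings of the sphere. Both $|A|$ and $|A^+|$ are of order $L^{d-1/2}$. On $A^+$ we have $|\mu_u-\mu_c|\le CL^{-1/2}$, so $Y=c\sqrt L$ and $\mathcal C\ge cL^{1/d}$. The smaller exponent in each dimension gives Eq.~\eqref{curv} and completes part (b).

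\subsubsection{Condensate near the onset}

If $\mu<\mu_c$, part (c) follows from part (a). Otherwise fix $\mu_1<\mu_c$ and let $A=\{i:\mu_i>\mu_1\}$. By Theorem~\ref{t2}, $\chi_w\le C$ for large $L$ at every site outside $A$ and at its neighbors. Equation~\eqref{rhoD} then gives $\sum_j\rho_{ij}\le C$ for $i\notin A$. Hence
\begin{equation}
\sum_{i,j}\rho_{ij}\le|A|^2+CL^3 .
\end{equation}
Since $\limsup|A|/L^3\le(4\pi/3)[(\mu-\mu_1)/v]^{3/2}$, letting $\mu_1\uparrow\mu_c$ proves Eq.~\eqref{cube}.

This bound restricts the derivative method in three-dimensional traps. Suppose that $\mu-\mu_c(T)\le C(T_{\rm on}-T)^z$ for $T\le T_{\rm on}$, with $z>1/3$. A phase boundary crossed at a nonzero slope has $z=1$, and a parabolic tip has $z=1/2$. Any large-$L$ limit of $n_0/L^3$ then vanishes for $T\ge T_{\rm on}$ and is $O((T_{\rm on}-T)^{3z})$ below. The limiting curve thus has \emph{zero} slope at the transition, as a function of either $T$ or $\beta$. If the cloud condenses at all, this curve is steepest elsewhere.

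\subsubsection{Estimate of the critical temperature}

By part (a), $\mathcal C<g_L$ on $T\ge T_{\rm on}+\epsilon$ for large $L$, so $\limsup\hat T_L\le T_{\rm on}$. This settles the case $T_{\rm on}=0$. If $T_{\rm on}>0$, continuity of $\Delta$ and compactness give a zero of $\Delta$ at $T=T_{\rm on}$ and some $\mu'\le\mu$. Part (b) applies at that temperature, so $\hat T_L\ge T_{\rm on}$ for large $L$. This proves part (d).

One can also put a threshold on $n_0$ itself, with $g_L\to\infty$ and $g_L=o(\ln L)$. For $d=2$ the same proof gives convergence to $T_{\rm on}(\mu)$. For $d=3$, apply part (b) at the temperatures $T_{\rm on}(\mu')$ with $\mu'<\mu$. This gives convergence wherever the nondecreasing function $T_{\rm on}$ is left continuous, hence at all but countably many $\mu$.

\section{Conclusions}\label{concl}

The normal phase of hard-core bosons is described by one Lipschitz function, the inverse susceptibility. Finite homogeneous systems approximate it with an error $O(1/L)$, and trapped systems with an error $O(\sqrt{\ln L/L})$. Both bounds are uniform through the transition. It follows that a threshold on $n_0$ in homogeneous systems, or on the curvature of $n_k$ in traps, locates the boundary of the normal phase in two and three dimensions. This confirms the proposal of Ref.~\onlinecite{cr} that the low-momentum occupation determines the phase diagram, with a threshold in place of the largest slope. It also proves that the shape of $n_k$ is critical in a trap, as argued in Ref.~\onlinecite{pps}.

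Our results have limits. They concern the hard-core model in the grand-canonical ensemble, and we do not expect the exponents in Eqs.~\eqref{lda} and \eqref{curv} to be optimal. They provide no new numerical value of $T_c$, for which scaling fits remain more precise at accessible sizes. Finally, $T_c$ is defined here by the divergence of $n_0$. We have not proved that it is positive throughout $|\mu|<2dt$, or that it coincides with the onset of a superfluid stiffness.

\appendix
\section{Proof of the comparison inequality}

We first prove an inequality for permanents and then take a continuous-time limit. The passage through dimers follows the approach of Ref.~\onlinecite{hlru}, and exchanging two matchings along a path is a standard device \cite{alw}. The additional step is to make the exchange one edge at a time, which allows the two matchings to carry different weights.

\subsection{Permanents}

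Let $W$ and $W'$ be nonnegative square matrices of equal size with positive permanents. Let $W(y|x)$ be $W$ without row $y$ and column $x$. Define the permanental inverse (see, e.g., Ref.~\onlinecite{lp}) by $g_{xy}=\per W(y|x)/\per W$, and define $g'$ likewise. We claim that for every real $f$,
\begin{equation}
|g_{xy}f_y-f_xg'_{xy}|\le\sum_{u,w}g_{xu}\,|f_uW'_{uw}-W_{uw}f_w|\,g'_{wy}.\label{perm}
\end{equation}

A permanent is a sum over perfect matchings between row vertices $\mathsf r_u$ and column vertices $\mathsf c_w$. Set $f(\mathsf r_u)=f(\mathsf c_u)=f_u$. Superpose a perfect matching on a matching that misses exactly $\mathsf c_x$ and $\mathsf r_y$. The union contains a unique alternating path $\gamma=(z_0,\dots,z_n)$ from $z_0=\mathsf c_x$ to $z_n=\mathsf r_y$, with $n$ odd. Its odd edges belong to the perfect matching. Off $\gamma$ both matchings are perfect, and summing over them gives
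\[
P(\gamma)=\per W[\gamma^c]\,\per W'[\gamma^c],
\]
where $\gamma^c$ denotes the rows and columns not on $\gamma$.

For $0\le k\le n$, define a product $\omega_k(\gamma)$ over the edges of $\gamma$. Among the first $k$ edges, odd ones carry $W'$ and even ones carry $W$. Among the rest, odd ones carry $W$ and even ones carry $W'$. Then
\begin{align}
\per W\,\per W'(y|x)&=\sum_\gamma P(\gamma)\,\omega_0(\gamma),\\
\per W(y|x)\,\per W'&=\sum_\gamma P(\gamma)\,\omega_n(\gamma).
\end{align}
Telescoping, we find that $(g_{xy}f_y-f_xg'_{xy})\per W\per W'$ equals
\begin{equation}
\sum_\gamma P(\gamma)\sum_{k=1}^n\big[f(z_k)\omega_k-f(z_{k-1})\omega_{k-1}\big].\label{tele}
\end{equation}

Let the $k$th edge join $\mathsf r_u$ and $\mathsf c_w$. It runs from the column to the row if $k$ is odd, and the other way if $k$ is even. In both cases the bracket equals
\begin{equation}
(-1)^{k+1}\,(f_uW'_{uw}-W_{uw}f_w)\,\hat\omega_k ,
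\end{equation}
where $\hat\omega_k$ is the product over the other edges, common to $\omega_{k-1}$ and $\omega_k$.

Delete the $k$th edge. The edges carrying $W$ are the even ones before it and the odd ones after it. They cover every vertex of $\gamma$ except $\mathsf c_x$ and $\mathsf r_u$. The edges carrying $W'$ cover every vertex of $\gamma$ except $\mathsf c_w$ and $\mathsf r_y$. Thus $P(\gamma)\hat\omega_k$ is the total weight of certain pairs of matchings that contribute to $\per W(u|x)\per W'(y|w)$.

The union of such a pair has exactly two open paths, $(z_0,\dots,z_{k-1})$ and $(z_k,\dots,z_n)$, either of which may be a single vertex. The pair therefore determines $\gamma$ and $k$, and no pair is counted twice. For fixed $u$ and $w$, the sum of $P(\gamma)\hat\omega_k$ is at most $\per W(u|x)\per W'(y|w)$. Taking absolute values in Eq.~\eqref{tele} proves Eq.~\eqref{perm}.

\subsection{Continuous time}

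For a large integer $M$, the matrix $R=1-K/M$ has nonnegative entries. Label hard-core basis states by their sets of occupied sites. Define $\Gamma$ by $\langle A'|\Gamma|A\rangle=\per R[A',A]$ if $|A'|=|A|$, and zero otherwise, where $R[A',A]$ has rows $A'$ and columns $A$. Expanding the permanent at fixed volume gives
\begin{equation}
\Gamma=1-\beta H/M+O(M^{-2}).
\end{equation}

On pairs $(u,m)$ of a site and a time slice $m\in\mathbb Z_M$, put
\begin{equation}
W_{(u,m'),(w,m)}=\delta_{uw}\delta_{m'm}+R_{uw}\,\delta_{m',m+1}.
\end{equation}
In a term of $\per W$, regard the points that use the first summand as empty and the others as occupied. Summing over the occupied sets gives $\per W=\Tr\Gamma^M$. Removing row $(j,0)$ starts a world line at that point, and removing column $(i,m)$ ends one. Hence, for $0\le m<M$,
\begin{equation}
g_{(i,m),(j,0)}=\frac{\Tr[\Gamma^{M-m}a_i\Gamma^ma_j^\dagger]}{\Tr\Gamma^M}.
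\end{equation}
As $M\to\infty$, this differs from $G_{ij}(m/M)$ by $o(1)$ uniformly in $m$, with $G(0)$ read as $G(0^+)$. The same holds for the primed system.

Take $f$ independent of the time slice. The identity terms cancel in $fW'-Wf$, whose only nonzero entries are $-B_{uw}/M$, between row $(u,m+1)$ and column $(w,m)$. Apply Eq.~\eqref{perm} with $x=(i,\lfloor sM\rfloor)$ and $y=(j,0)$. Its right side is a Riemann sum for a bounded, piecewise continuous integrand. Letting $M\to\infty$ gives Eq.~\eqref{main} for $0<s<1$, and the limit $s\to1^-$ follows by continuity.

\end{document}
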